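\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\gb}{{\boldsymbol{\gamma}}}
\newcommand{\oc}{\mathring{c}}
\DeclareMathOperator{\Ad}{Ad}
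\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title[A short proof of the theorems of $\Theta$-positivity]{A short proof of
the classification and parametrization theorems for $\Theta$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guichard and Wienhard classified the simple Lie groups that carry a
$\Theta$-positive structure, and parametrized their positive unipotent
semigroups by products of cones. We give a short proof of both theorems. The
parametrization is obtained by one argument for all four families. It uses no
computation in rank two and does not assume Lusztig's theorem for split groups,
which is recovered as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Total positivity began as a theory of matrices, in the hands of Schoenberg,
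Gantmacher and Krein. Lusztig \cite{Lus} carried it over to split reductive
groups. At the base of his theory lies a semigroup of unipotent elements, which
has one system of coordinates for each reduced expression of the longest
element of the Weyl group. Guichard and Wienhard \cite{GW} found that the same
picture exists in certain nonsplit groups, once half-lines in root spaces are
replaced by convex cones. Their notion, $\Theta$-positivity, now underlies much
of higher rank Teichm\"uller theory.

Two theorems support this notion: the list of the groups to which it applies,
and the parametrization of the positive semigroup. They are Theorem~1.1 and
Theorems~1.3--1.4 of \cite{GW}. The purpose of this article is to prove them
directly from the standard structure theory of real semisimple groups.

\subsection{\texorpdfstring{$\Theta$}{Theta}-positive structures}

Let $G$ be a connected real semisimple Lie group with finite center, $\Delta$
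its set of simple restricted roots, and $\Theta\subset\Delta$ a nonempty
subset. It determines opposite parabolic subgroups $P=LU$ and
$P^{\opp}=LU^{\opp}$, with $P$ minimal when $\Theta=\Delta$. To each
$\alpha\in\Theta$ is attached the $L$-module $\fu_\alpha$, the sum of the root
spaces of the roots congruent to $\alpha$ modulo
$\Span(\Delta\smallsetminus\Theta)$.

A \emph{$\Theta$-positive structure} is a choice, for each $\alpha\in\Theta$,
of a nonzero closed convex cone $c_\alpha\subset\fu_\alpha$ that is invariant
under the identity component $L^\circ$ and is acute, i.e.\ contains no line.
We write $\oc_\alpha$ for its interior.

\begin{theorem}[Guichard--Wienhard; see Section~\ref{sec:classif}]
\label{thm:classif}
Suppose $G$ is simple. A $\Theta$-positive structure exists exactly in the
following cases:
\begin{enumerate}
\item $G$ is split and $\Theta=\Delta$;
\item $G$ is Hermitian of tube type;
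\item $G$ is locally isomorphic to $\SO(n,q)$ with $3\le n<q$;
\item $G$ is a real form of $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ or
$\mathrm E_8$ with restricted root system $\mathrm F_4$;
\end{enumerate}
where in (2), (3) and (4) the set $\Theta$ consists of the long simple roots.
\end{theorem}

\subsection{The positive semigroup and the
\texorpdfstring{$\Theta$}{Theta}-Weyl group}

Fix a $\Theta$-positive structure. Let $U^{\ge0}$ be the semigroup generated by
the sets $\exp(c_\alpha)$, and let $U^{>0}$ be its interior in $U$. Let
$\Omega\subset G$ be the open $(P^{\opp}\times P^{\opp})$-orbit.

Put $I=\Delta\smallsetminus\Theta$. For $J\subset\Delta$, let $w_J$ be the
longest element of the subgroup of the Weyl group $W$ generated by the
reflections in $J$. The \emph{$\Theta$-Weyl group} $W(\Theta)$ is generated by
the elements
\[
\sigma_\alpha=w_{\{\alpha\}\cup I}\,w_I\qquad(\alpha\in\Theta).
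\]
We shall see that these form a Coxeter system. By a \emph{reduced word} we
always mean a sequence $\gb=(\gamma_1,\dots,\gamma_N)$ in $\Theta$ such that
$\sigma_{\gamma_1}\cdots\sigma_{\gamma_N}$ is a reduced expression of the
longest element of $W(\Theta)$. For such a word set
$c_\gb=c_{\gamma_1}\times\dots\times c_{\gamma_N}$ and
\[
F_\gb\colon c_\gb\to U,\qquad F_\gb(v_1,\dots,v_N)=\exp(v_1)\cdots\exp(v_N).
\]

\begin{theorem}[Guichard--Wienhard; see Section~\ref{sec:param}]
\label{thm:param}
For every reduced word $\gb$ the following hold.
\begin{enumerate}
\item The map $F_\gb$ is proper.
\item It restricts to a diffeomorphism from $\oc_\gb$ onto an open subset
of~$U$.
\item This subset is a connected component of $U\cap\Omega$.
\item It equals $U^{>0}$, and so does not depend on $\gb$.
\item One has $U^{\ge0}=F_\gb(c_\gb)=\overline{U^{>0}}$ and
$U^{>0}=U^{\ge0}\cap\Omega$.
\item The set $U^{>0}$ is normalized by $L^\circ$ and is stable under left and
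right multiplication by $U^{\ge0}$.
\end{enumerate}
\end{theorem}

\subsection{The proofs, and earlier work}

We keep the outline of \cite{GW}. One shows that $F_\gb(\oc_\gb)$ is open and
closed in $U\cap\Omega$, and then that the components given by two reduced
words meet. The short arguments for properness and for the semigroup properties
(Sections~\ref{sec:proper} and~\ref{sec:end}) are also theirs, as is the
invariant vector of Section~\ref{sec:classif}. Three things are done
differently.

\emph{The cones.} In \cite{GW} these are studied through Kostant's
irreducibility theorem, Benoist's criterion \cite{Ben} and a description of
each family. Here we average over a maximal compact subgroup of $L^\circ$. The
resulting vector $e_\alpha$ is automatically part of an $\fsl_2$-triple
$(e_\alpha,f_\alpha,h_\alpha)$ with $h_\alpha$ central in the Levi algebra.
This one lemma gives the constraints on $(G,\Theta)$, the homogeneity of the
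cones, and the realization of $W(\Theta)$ as a reflection group. The longest
elements in types $\mathrm B_n$ and $\mathrm F_4$ need not be computed.

\emph{The Bruhat cells.} In \cite{GW} injectivity, openness and the behavior at
the boundary come from a $\Theta$-length on $W$, from the Bruhat cells met by
the faces of the cones, and from invariance of domain. Here all three are read
off from a single identity, \eqref{eq:key} below.

\emph{The common point.} In \cite{GW} one checks Serre relations to build a
split subgroup of type $W(\Theta)$. One then applies Lusztig's theorem in that
subgroup, or reduces to braid moves in rank two, with a reference to \cite{BZ}
for $\mathrm G_2$. Here we write a common point down. With $f=\sum f_\alpha$
and $H$ regular dominant, each reduced word gives a positive product that
conjugates $f+w_0H$ to $f+H$, and only one element of $U$ can do so.

Several ingredients have classical sources. The link between invariant cones
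and vectors fixed by a maximal compact subgroup is Vinberg's \cite{Vin}, and
Lemma~\ref{lem:triple}(2)--(3) is an instance of one direction of the
Cartan--Helgason theorem. The elements $\sigma_\alpha$ and their action by
reflections occur in Howlett's study of normalizers \cite{How}. The coordinates
of Section~\ref{sec:coord} are those of Bott--Samelson and Demazure \cite{Dem}.
For split groups, the equality of the products in
Proposition~\ref{prop:common} is a Yang--Baxter equation, established in types
$\mathrm A$ and $\mathrm B$ by Fomin and Kirillov \cite{FK} by other means.
Formula~\eqref{eq:flip} is the constant coefficient form of a gauge
transformation familiar for Miura opers and B\"acklund transformations
\cite{MV,NY}, and the uniqueness that goes with it is an easy relative of
Kostant's slice theorem \cite{Kos}. I have not seen these used to prove
independence of the reduced word for positive semigroups.

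I know of no proof of Theorem~\ref{thm:param} in full generality other than
that of \cite{GW}. The sequel \cite{GW2} builds on it, and announces further
work on algebraic and cluster aspects, which I have not seen. No result of
\cite{GW} is assumed below.

\subsection{Structure of the paper}

Section~\ref{sec:back} fixes notation and lists the textbook facts we use.
Section~\ref{sec:cones} constructs the triples and proves
Theorem~\ref{thm:classif}. Section~\ref{sec:weyl} identifies the $\Theta$-Weyl
group, and Section~\ref{sec:bruhat} describes the two kinds of Bruhat cells we
need. Theorem~\ref{thm:param} is proved in Section~\ref{sec:param}.

\section{Background and preliminaries}\label{sec:back}

This section contains only standard material, for which we refer to
\cite[Ch.~VI--VII]{Kna} and \cite[Ch.~VI]{Bou}.

\subsection{Restricted roots}

Let $\g=\fk\oplus\fs$ be a Cartan decomposition, with involution $\tau$, and
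let $B$ be the Killing form. We use the scalar product
$\langle X,Y\rangle=-B(X,\tau Y)$, for which the adjoint of $\ad X$ is
$\ad(-\tau X)$. Let $\fa\subset\fs$ be a Cartan subspace,
$\g_0=\fm\oplus\fa$ its centralizer, and $\Sigma\supset\Sigma^+\supset\Delta$
the restricted roots. The coroot of $\beta\in\Sigma$ is $H_\beta$. The elements
$Y\in\g_\beta$ for which $(Y,-\tau Y,H_\beta)$ is an $\fsl_2$-triple form a
sphere $S_\beta$ centered at the origin.

\subsection{Parabolic subgroups}

Let $\ft=\bigcap_{\beta\in I}\ker\beta\subset\fa$. For $\lambda\in\ft^*$, let
$\fu_\lambda$ be the corresponding weight space of $\ft$ in $\g$. Let $\Phi$ be
the set of nonzero weights. We identify $\Theta$ with its restriction to $\ft$,
which is a basis of $\ft^*$. Then $\Phi=\Phi^+\sqcup-\Phi^+$, where the
elements of $\Phi^+$ have nonnegative integer coordinates. The sum of the
coordinates of a weight is its \emph{height}. The Lie algebras of $L$, $U$ and
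$P^{\opp}$ are
\[
\fl=\fu_0,\qquad \fu=\bigoplus_{\lambda\in\Phi^+}\fu_\lambda,\qquad
\fp^{\opp}=\fl\oplus\bigoplus_{\lambda\in\Phi^+}\fu_{-\lambda}.
\]
Write $p_\alpha\colon\fu\to\fu_\alpha$ for the projection, $\fk_L=\fk\cap\fl$
and $\fs_L=\fs\cap\fl$. Let $o$ be the base point of $G/P^{\opp}$. We use the
following facts.
\begin{itemize}
\item[(P1)] $L$ is the centralizer of $\ft$ in $G$, and
$L^\circ=\exp(\fs_L)K_L$, where $K_L$ is the compact connected subgroup with
Lie algebra $\fk_L$.
\item[(P2)] $\exp\colon\fu\to U$ is a diffeomorphism, and $u\mapsto uo$ is a
diffeomorphism from $U$ onto an open subset of $G/P^{\opp}$. The group
$P^{\opp}$ has a unique open orbit in $G/P^{\opp}$, namely $\Omega o$.
\item[(P3)] For any ordering of $\Phi^+$, the product of exponentials is a
diffeomorphism $\prod_{\lambda\in\Phi^+}\fu_{-\lambda}\to U^{\opp}$. (In
exponential coordinates this map is triangular with respect to height.)
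\end{itemize}
Finally, on an acute closed convex cone $c$ there is a linear form $\varphi$
with $\|x\|\le\varphi(x)$ for all $x\in c$.

\section{\texorpdfstring{$\Theta$}{Theta}-positive structures}\label{sec:cones}

In this section we attach an $\fsl_2$-triple to each invariant cone. The
classification and the homogeneity of the cones both follow from it.

\subsection{The triple attached to a cone}

\begin{lemma}\label{lem:triple}
Let $\alpha\in\Theta$ and let $c_\alpha\subset\fu_\alpha$ be a nonzero, acute,
closed, convex, $L^\circ$-invariant cone.
\begin{enumerate}
\item There is an $\fsl_2$-triple $(e_\alpha,f_\alpha,h_\alpha)$ with
$e_\alpha\in c_\alpha$, $f_\alpha\in\fu_{-\alpha}$ and $h_\alpha\in\ft$, such
that $h_\alpha$ is orthogonal to $\ft\cap\ker\alpha$. Moreover
$[\fl,e_\alpha]=\fu_\alpha$.
\item The root space $\g_\alpha$ is a line.
\item The integer $\alpha(H_\beta)$ is even for every
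$\beta\in\Sigma\cap\Span(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Average a nonzero vector of $c_\alpha$ over $K_L$. The result
$e\in c_\alpha$ is fixed by $K_L$, and is nonzero because $c_\alpha$ is acute.
Put $f=-\tau e$ and $h=[e,f]$. Then $h\in\fs_L$, and $\fk_L$ commutes with $e$,
$f$ and $h$. For $Z\in\fs_L$, the bracket $[Z,h]$ lies in $\fk_L$ and is
orthogonal to it, since $B([Z,h],\fk_L)=B(Z,[h,\fk_L])=0$. So $h$ is central in
$\fl$. As it lies in $\fs$, it belongs to $\fa$ and then to $\ft$.

For $H\in\ft$ we have $B(H,h)=\alpha(H)\|e\|^2$. Hence $h$ is nonzero,
orthogonal to $\ft\cap\ker\alpha$, and $\alpha(h)>0$. Rescale $e$ so that
$\alpha(h)=2$. Then $(e,f,h)$ is an $\fsl_2$-triple. In the module
$\bigoplus_k\fu_{k\alpha}$, the summand $\fu_{k\alpha}$ is the space of weight
$2k$. Therefore $\ad e$ maps $\fl$ onto $\fu_\alpha$, and $\ad f$ is injective
on $\fu_\alpha$.

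(2) Let $X\in\g_\alpha$. The element $[X,f]\in\fl$ is orthogonal to $\fk_L$,
because $[f,\fk_L]=0$. So it lies in $\fs$. Its $\fa$-weights have the form
$\alpha-\mu$ with $\g_\mu\subset\fu_\alpha$, so none of them is a positive
root. Since $\tau[X,f]=-[X,f]$, none is a negative root either. Thus
$[X,f]\in\g_0\cap\fs=\fa$. Now
\[
B(H,[X,f])=\alpha(H)\langle X,e\rangle\qquad(H\in\fa).
\]
So $\langle X,e\rangle=0$ implies $[X,f]=0$, and hence $X=0$. This shows that
$\g_\alpha$ is a line and that $e$ has a nonzero component in it.

(3) For $Y\in S_\beta$, the element $\exp(\pi(Y+\tau Y))$ of $K_L$ acts on $\g$
as the element $-\mathrm{Id}$ of the corresponding $\SL_2(\R)$. It therefore
multiplies each $\g_\mu$ by $(-1)^{\mu(H_\beta)}$. It fixes $e$, whose
component in $\g_\alpha$ is nonzero.
\end{proof}

\subsection{The Dynkin diagram}

\begin{corollary}\label{cor:dynkin}
Suppose that $G$ has a $\Theta$-positive structure. An irreducible component of
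$\Sigma$ that meets $\Theta$ is reduced. Either all its simple roots are in
$\Theta$, or it has type $\mathrm B_n$, $\mathrm C_n$ or $\mathrm F_4$ and
exactly its long simple roots are in $\Theta$.

Consequently, for $\alpha\in\Theta$, the connected component of $\alpha$ in the
diagram $\{\alpha\}\cup I$ has type $\mathrm C_r$ for some $r\ge1$, with
$\alpha$ as its long root. In particular $\fu_{k\alpha}=0$ for $k\ge2$, and
$\fu_\alpha$ is Abelian.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:triple}(3), an edge between $\Theta$ and $I$ is double and
has its longer root in $\Theta$. A connected diagram has at most one double
edge. This gives the stated alternative for reduced components.

Consider a component of type $\mathrm{BC}_n$, and let $\beta$ be its simple
root with $2\beta\in\Sigma$. For $Y\in S_\beta$, the map
$\ad Y\colon\g_\beta\to\g_{2\beta}$ is onto and kills $Y$. So
$\dim\g_\beta\ge2$, and $\beta\in I$ by Lemma~\ref{lem:triple}(2). The other
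simple roots are linked by simple edges, so they all lie in $\Theta$. The
neighbor $\alpha$ of $\beta$ then has $\alpha(H_{2\beta})=-1$, which is
excluded.

The component of $\alpha$ in $\{\alpha\}\cup I$ is thus either $\{\alpha\}$, or
$\alpha$ followed by a chain of short roots. This is $\mathrm C_r$, where the
long simple root has coefficient at most $1$ in every root.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classif}}\label{sec:classif}

Suppose that the simple group $G$ has a $\Theta$-positive structure. If
$\Theta=\Delta$, then $\Sigma$ is reduced and all root spaces are lines, so $G$
is split. Otherwise $\Sigma$ has type $\mathrm C_r$ ($r\ge2$), $\mathrm B_n$
($n\ge3$) or $\mathrm F_4$, the set $\Theta$ consists of the long simple roots,
and these have multiplicity one. By the table of restricted roots
\cite[Ch.~X, Table~VI]{Hel}, the simple real Lie algebras with these root data
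are:
\begin{itemize}
\item[$\mathrm C_r$:] $\mathfrak{sp}(2r,\R)$, $\mathfrak{su}(r,r)$,
$\mathfrak{so}^*(4r)$, $\mathfrak{so}(2,q)$ with $q\ge3$, and
$\mathfrak e_{7(-25)}$, that is, the Hermitian algebras of tube type and rank
at least $2$;
\item[$\mathrm B_n$:] $\mathfrak{so}(n,q)$ with $q>n$;
\item[$\mathrm F_4$:] $\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$,
$\mathfrak e_{7(-5)}$ and $\mathfrak e_{8(-24)}$.
\end{itemize}
This is the announced list. (Tube type in rank one is $\fsl_2(\R)$, which is
split.)

Conversely, let $(G,\Theta)$ be on the list and let $\alpha\in\Theta$. If
$\alpha$ is not adjacent to $I$, then $\fu_\alpha=\g_\alpha$ is a line, and a
half-line is an invariant cone. Otherwise $\{\alpha\}\cup I$ has type
$\mathrm C_r$, say $\alpha=2\varepsilon_r$ and
$I=\{\varepsilon_i-\varepsilon_{i+1}\}_{i<r}$. We first find a nonzero vector
of $\fu_\alpha$ fixed by $K_L$, as in \cite[Section~5.5]{GW}.

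Take unit vectors $X_i$ in the lines $\g_{2\varepsilon_i}\subset\fu_\alpha$.
Let $\beta=\varepsilon_i-\varepsilon_{i+1}$ and $Y\in S_\beta$. The triple of
$Y$ commutes with $X_j$ for $j\ne i,i+1$, and $X_{i+1}$ is a lowest weight
vector of weight $-2$ for it. In the three-dimensional module generated by
$X_{i+1}$, the vector $X'=\frac12(\ad Y)^2X_{i+1}$ has norm $1$, and
$Y+\tau Y$ commutes with $X_{i+1}+X'$. We have $X'=\pm X_i$. The sign is a
continuous function on the connected space $S_\beta/\{\pm1\}$, so it does not
depend on $Y$. Adjusting $X_{r-1},\dots,X_1$ in turn, we make all these signs
positive.

The vector $e=\sum X_i$ now commutes with $Y+\tau Y$ for all $Y\in\g_\beta$ and
$\beta\in I$. It commutes with $\fm$, which acts on each line
$\g_{2\varepsilon_i}$ by skew-symmetric maps. These elements generate $\fk_L$,
so $K_L$ fixes $e$.

For $Z\in\fs_L$ the operator $\exp(\ad Z)$ is positive definite. By (P1), we
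get $\langle\Ad(\ell)e,e\rangle>0$ for all $\ell\in L^\circ$. As
$\Ad(L^\circ)$ is stable under taking adjoints, any two vectors of the orbit of
$e$ have positive scalar product. The closed convex cone generated by this
orbit therefore contains no line. \qed

\subsection{Homogeneity}

From now on $G$ is semisimple, a $\Theta$-positive structure is fixed, and so
are triples $(e_\alpha,f_\alpha,h_\alpha)$ as in Lemma~\ref{lem:triple}.

\begin{lemma}\label{lem:homog}
One has $\oc_\alpha=\Ad(L^\circ)e_\alpha$.
\end{lemma}

\begin{proof}
The orbit is open because $[\fl,e_\alpha]=\fu_\alpha$, so it lies in
$\oc_\alpha$. We show that it is closed in this connected set. Write $x\prec y$
for $y-x\in\oc_\alpha$. Since the cone is acute, the set
$\{z\mid -e_\alpha\prec z\prec e_\alpha\}$ is bounded. Hence, for some
$\epsilon>0$, the orbit contains every $x$ with
$(1-\epsilon)e_\alpha\prec x\prec(1+\epsilon)e_\alpha$.

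Let $v\in\oc_\alpha$ be in the closure of the orbit. The relations
$(1-\epsilon)y\prec v\prec(1+\epsilon)y$ hold for $y=v$, and hence for some
nearby $y=\Ad(\ell)e_\alpha$. Then $\Ad(\ell^{-1})v$ is in the orbit.
\end{proof}

\section{The \texorpdfstring{$\Theta$}{Theta}-Weyl group}\label{sec:weyl}

We now identify $W(\Theta)$ with a reflection group of $\ft$. For
$\alpha\in\Theta$ put
\[
n_\alpha=\exp(-f_\alpha)\exp(e_\alpha)\exp(-f_\alpha)\in G .
\]
This element fixes $\ft\cap\ker\alpha$ pointwise and sends $h_\alpha$ to
$-h_\alpha$. So it acts on $\ft$ by the orthogonal reflection
\[
r_\alpha(H)=H-\alpha(H)h_\alpha .
\]
It follows that $n_\alpha$ normalizes $L$ and that
$\Ad(n_\alpha)\fu_\lambda=\fu_{r_\alpha\lambda}$. Let $R$ be the group
generated by the $r_\alpha$.

\begin{proposition}\label{prop:weyl}
The set $\Phi$ is a reduced root system with basis $\Theta$ and Weyl group $R$.
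Restriction to $\ft$ is an isomorphism $W(\Theta)\to R$ that sends
$\sigma_\alpha$ to $r_\alpha$.
\end{proposition}

\begin{proof}
The $r_\alpha$ preserve $\Phi$, and the numbers $\lambda(h_\alpha)$,
$\lambda\in\Phi$, are integers. By Corollary~\ref{cor:dynkin}, a weight
$\lambda\in\Phi^+\smallsetminus\Theta$ has at least two positive coordinates.
As $\langle\lambda,\lambda\rangle>0$, there is $\alpha\in\Theta$ with
$\lambda(h_\alpha)>0$. Then $r_\alpha\lambda$ is in $\Phi^+$ and has smaller
height. By induction $\Phi=R\cdot\Theta$. The axioms of a reduced root system
hold at the elements of $\Theta$, and hence everywhere.

Let $J$ be the component of $\alpha$ in $\{\alpha\}\cup I$, so that
$\sigma_\alpha=w_Jw_{J\smallsetminus\{\alpha\}}$. Since $J$ has type
$\mathrm C_r$, the element $w_J$ is $-1$ on $\Span(J)$. Hence $\sigma_\alpha$
permutes $I$, and so preserves $\ft$. It fixes $\ft\cap\ker\alpha$ pointwise
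and sends $\alpha|_\ft$ to its negative. Thus it restricts to $r_\alpha$.
Finally, an element of $W(\Theta)$ that is trivial on $\ft$ permutes $I$ and
sends $\Theta$ into $\Sigma^+$, so it is the identity.
\end{proof}

Reduced words are therefore the reduced expressions of the longest element
$w_0$ of $R$. We recall two facts valid in any reduced root system
\cite[Ch.~VI, \S1.6]{Bou}. Every $\alpha\in\Theta$ is the first letter of some
reduced word, and the last letter of some reduced word. For any reduced word
$\gb$, the roots
\begin{equation}\label{eq:beta}
\beta_j=r_{\gamma_1}\cdots r_{\gamma_{j-1}}(\gamma_j)\qquad(1\le j\le N)
\end{equation}
list $\Phi^+$ without repetition.

\begin{remark}
The longest element of $W(\Theta)$ permutes $I$ and makes every positive root
outside $\Span(I)$ negative. It is thus $w_\Delta w_I$, the element called
$w^\Theta_{\max}$ in \cite{GW}.
\end{remark}

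\section{Bruhat cells and the invariant cones}\label{sec:bruhat}

In this section we describe the cells of the generators and the open cell. No
other cell will be needed.

\subsection{The cell of a generator}

Set $B_\alpha=P^{\opp}n_\alpha P^{\opp}$. The reflection $r_\alpha$ permutes
$\Phi^+\smallsetminus\{\alpha\}$, and $n_\alpha$ normalizes $L$. So (P3), with
$\alpha$ placed first, gives
\begin{equation}\label{eq:cell}
B_\alpha=\exp(\fu_{-\alpha})\,n_\alpha P^{\opp}.
\end{equation}

\begin{lemma}\label{lem:rankone}
For $v\in c_\alpha$, one has $\exp(v)\in B_\alpha$ if and only if
$v\in\oc_\alpha$.
\end{lemma}

\begin{proof}
By the definition of $n_\alpha$ we have $\exp(e_\alpha)\in B_\alpha$.
Lemma~\ref{lem:homog} then gives $\exp(\oc_\alpha)\subset B_\alpha$.

Conversely, the dimension of $\fp^{\opp}+\Ad(g)\fp^{\opp}$ is constant for
$g\in B_\alpha$, and for $g=n_\alpha$ this space is
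$\fp^{\opp}\oplus\fu_\alpha$. On the other hand $\fp^{\opp}\oplus[v,\fl]$ is
stable under $\ad v$, since $\fu_\alpha$ is Abelian, and so it contains
$\Ad(\exp v)\fp^{\opp}$. Thus $\exp(v)\in B_\alpha$ forces
$[v,\fl]=\fu_\alpha$. The $L^\circ$-orbit of $v$ is then open and contained in
$c_\alpha$.
\end{proof}

\subsection{The open cell}\label{sec:coord}

Fix a reduced word $\gb$. For $y\in\prod_j\fu_{-\gamma_j}$ and $0\le j\le N$
put
\[
g_j(y)=\exp(y_1)n_{\gamma_1}\cdots\exp(y_j)n_{\gamma_j}.
\]

\begin{lemma}\label{lem:coord}
The map $y\mapsto g_N(y)o$ is a diffeomorphism from $\prod_j\fu_{-\gamma_j}$
onto $\Omega o$.
\end{lemma}

\begin{proof}
Let $n=n_{\gamma_1}\cdots n_{\gamma_N}$. Moving the $n_{\gamma_j}$ to the right
gives
\[
g_N(y)=\exp(y_1')\cdots\exp(y_N')\,n,\qquad
y_j'=\Ad(n_{\gamma_1}\cdots n_{\gamma_{j-1}})y_j\in\fu_{-\beta_j}.
\]
By \eqref{eq:beta} and (P3), $y\mapsto g_N(y)$ is a diffeomorphism onto
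$U^{\opp}n$. Since $n$ acts on $\ft$ by $w_0$, we have $U^{\opp}n=nU$. By (P2),
our map is a diffeomorphism onto the open set $nUo=U^{\opp}no$. This set is a
$P^{\opp}$-orbit, because $n$ normalizes $L$.
\end{proof}

For $u\in\Omega$, let $y(u)$ be the solution of $g_N(y)o=uo$, and put
$b_j(u)=g_j(y(u))$. The maps $b_j\colon\Omega\to G$ are smooth, and by
construction
\begin{equation}\label{eq:step}
b_{j-1}(u)^{-1}b_j(u)\in B_{\gamma_j}.
\end{equation}

\section{Parametrizing the positive semigroup}\label{sec:param}

This section proves Theorem~\ref{thm:param}. For $v\in c_\gb$ we write
$u_j(v)=\exp(v_1)\cdots\exp(v_j)$, so that $u_0=1$ and $u_N=F_\gb$.

\subsection{Injectivity, openness, and the boundary}

The flag $F_\gb(v)o$ turns out to determine all the intermediate flags
$u_j(v)o$.

\begin{proposition}\label{prop:open}
For $v\in c_\gb$, one has $F_\gb(v)\in\Omega$ if and only if $v\in\oc_\gb$. The
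restriction of $F_\gb$ to $\oc_\gb$ is a diffeomorphism onto an open subset
of~$U$.
\end{proposition}

\begin{proof}
Let $v\in\oc_\gb$. We choose $y_1,\dots,y_N$ successively so that
$u_j(v)\in g_j(y)P^{\opp}$ for all $j$. If $u_{j-1}(v)=g_{j-1}(y)p$ with
$p\in P^{\opp}$, then $p\exp(v_j)\in B_{\gamma_j}$ by Lemma~\ref{lem:rankone},
and \eqref{eq:cell} supplies $y_j$. By Lemma~\ref{lem:coord} we get
$F_\gb(v)\in\Omega$ and $y=y(F_\gb(v))$. That is,
\begin{equation}\label{eq:key}
u_j(v)\,o=b_j(F_\gb(v))\,o\qquad(0\le j\le N).
\end{equation}

Consider the open set of those $u\in U\cap\Omega$ for which all the points
$b_j(u)o$ lie in $Uo$. On it, (P2) defines smooth $U$-valued maps $\nu_j$ by
$\nu_j(u)o=b_j(u)o$. By \eqref{eq:key}, this open set contains
$F_\gb(\oc_\gb)$, and
\[
u\longmapsto\bigl(p_{\gamma_j}\log(\nu_{j-1}(u)^{-1}\nu_j(u))\bigr)_{1\le j\le N}
\]
is a smooth left inverse of $F_\gb|_{\oc_\gb}$. So the latter is an injective
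immersion. Its source has dimension
$\sum\dim\fu_{\gamma_j}=\sum\dim\fu_{\beta_j}=\dim U$, so it is a
diffeomorphism onto an open set.

Now let $v\in c_\gb$ be any point with $u=F_\gb(v)\in\Omega$. Since $\oc_\gb$
is dense in $c_\gb$ and the $b_j$ are continuous on $\Omega$, the identity
\eqref{eq:key} holds at $v$. With \eqref{eq:step} it gives
\[
\exp(v_j)=u_{j-1}(v)^{-1}u_j(v)\in
P^{\opp}\,b_{j-1}(u)^{-1}b_j(u)\,P^{\opp}=B_{\gamma_j}.
\]
By Lemma~\ref{lem:rankone}, every $v_j$ lies in $\oc_{\gamma_j}$.
\end{proof}

\subsection{Properness and connectedness}\label{sec:proper}

Brackets in $\fu$ have height at least $2$. Hence
$p_\alpha\log F_\gb(v)=\sum_{\gamma_j=\alpha}v_j$ for $\alpha\in\Theta$. Choose
linear forms $\varphi_\alpha$ with $\|x\|\le\varphi_\alpha(x)$ on $c_\alpha$.
Then
\[
\sum_j\|v_j\|\le\sum_{\alpha\in\Theta}
\varphi_\alpha\bigl(p_\alpha\log F_\gb(v)\bigr),
\]
so $F_\gb$ is proper. In particular $F_\gb(c_\gb)$ is closed, and it is the
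closure of $F_\gb(\oc_\gb)$. By Proposition~\ref{prop:open}, the connected set
\begin{equation}\label{eq:closed}
F_\gb(\oc_\gb)=F_\gb(c_\gb)\cap\Omega
\end{equation}
is both open and closed in $U\cap\Omega$. This proves (1), (2) and (3) of
Theorem~\ref{thm:param}.

\subsection{Independence of the reduced word}

Two connected components coincide as soon as they meet, so one common point is
enough. Fix $H\in\ft$ with $\alpha(H)>0$ for all $\alpha\in\Theta$.

\begin{proposition}\label{prop:common}
With $\beta_j$ as in \eqref{eq:beta}, the element
\[
z_\gb=\exp\bigl(\beta_1(H)e_{\gamma_1}\bigr)\cdots
\exp\bigl(\beta_N(H)e_{\gamma_N}\bigr)
\]
lies in $F_\gb(\oc_\gb)$ and is the same for all reduced words $\gb$.
\end{proposition}

\begin{proof}
The first claim holds because $\beta_j(H)>0$ and $e_\alpha\in\oc_\alpha$.

Let $f=\sum_{\alpha\in\Theta}f_\alpha$. The difference of two distinct elements
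of $\Theta$ is not a weight, so $[e_\alpha,f]=h_\alpha$. For $A\in\ft$ and
$t\in\R$ it follows that
\[
\Ad(\exp(-te_\alpha))(f+A)=f+A-th_\alpha+t\,(\alpha(A)-t)\,e_\alpha .
\]
The choice $t=\alpha(A)$ gives
\begin{equation}\label{eq:flip}
\Ad\bigl(\exp(-\alpha(A)e_\alpha)\bigr)(f+A)=f+r_\alpha A .
\end{equation}
Apply this for $j=1,\dots,N$, with $\alpha=\gamma_j$ and
$A=r_{\gamma_{j-1}}\cdots r_{\gamma_1}H$. Then $\alpha(A)=\beta_j(H)$, and we
obtain
\[
\Ad(z_\gb^{-1})(f+H)=f+w_0H .
\]
The right-hand side does not involve $\gb$. So for two reduced words, the
element $z_{\gb'}z_\gb^{-1}=\exp(X)$, with $X\in\fu$, fixes $f+H$. Since
$\ad X$ is nilpotent, $[f+H,X]=0$.

Suppose $X\neq0$, and let $X_k$ be its nonzero component of greatest height
$k$. As $\ad f$ lowers the height, the component of height $k$ of $[f+H,X]$ is
$[H,X_k]$. This is nonzero, because every element of $\Phi^+$ is positive on
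$H$. Hence $X=0$.
\end{proof}

\begin{example}
In $\SL_3(\R)$ write $x_i(t)=\exp(te_{\alpha_i})$, $a=\alpha_1(H)$ and
$b=\alpha_2(H)$. The proposition reads
\[
x_1(a)\,x_2(a+b)\,x_1(b)=x_2(b)\,x_1(a+b)\,x_2(a).
\]
For $a=b=1$ this is the relation that \cite{GW} verifies by hand.
\end{example}

\subsection{End of the proof of Theorem~\ref{thm:param}}\label{sec:end}

We now know that $V=F_\gb(\oc_\gb)$ does not depend on $\gb$, and that
$\overline V=F_\gb(c_\gb)$ for every $\gb$.

Let $x\in c_\alpha$, and choose $\gb$ with $\gamma_1=\alpha$. Since
$\fu_\alpha$ is Abelian,
\[
\exp(x)F_\gb(v)=F_\gb(x+v_1,v_2,\dots,v_N).
\]
As $c_\alpha+\oc_\alpha\subset\oc_\alpha$, this gives $\exp(x)V\subset V$.
Hence $U^{\ge0}V\subset V$. Words ending in $\alpha$ give $VU^{\ge0}\subset V$
in the same way. Passing to closures and using $1\in\overline V$, we find
\[
U^{\ge0}\subset\overline V=F_\gb(c_\gb)\subset U^{\ge0},
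\]
so these three sets are equal.

The open set $V$ is contained in $U^{>0}$. Conversely, let $u\in U^{>0}$. For
$z\in V$ close enough to $1$ we have $uz^{-1}\in U^{\ge0}$, and therefore
$u\in U^{\ge0}V\subset V$. Thus $V=U^{>0}$, which is (4). Statement (5) follows
from the above and \eqref{eq:closed}. Finally $L^\circ$ normalizes the
generating set of $U^{\ge0}$, hence $U^{\ge0}$ and its interior, and (6) is
proved. \qed

\end{document}
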